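\documentclass{amsart}
\usepackage{amsmath,amssymb}
\title[The range of isometric duality]{The range of isometric duality
on cuspidal edges and swallowtails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem*{defi}{Definition}

\begin{document}
\begin{abstract}
A real analytic cuspidal edge in $\R^3$ with non-zero limiting normal
curvature $\kappa_\nu$ has an isometric dual, a second surface with the
same first fundamental form and singular set image. Honda, Naokawa, Saji,
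Umehara and Yamada asked whether this duality extends to swallowtails and
to the $C^\infty$-category. We settle both questions. A real analytic
swallowtail has a dual if and only if its edge is planar, and along every
non-planar edge the duality fails in the $C^\infty$-category. We also
extend the duality to cuspidal edges with $\kappa_\nu\equiv0$, and find
obstructions at isolated zeros of $\kappa_\nu$. Finally, real analytic
swallowtails with a given metric and edge form at most two congruence
classes, and two can occur.
\end{abstract}
\maketitle

\section*{Introduction}

Naokawa, Umehara and Yamada \cite{NUY} discovered the isometric dual of a
cuspidal edge. Honda, Naokawa, Saji, Umehara and Yamada
\cite[Theorems I and II]{D} constructed it for generalized cuspidal edges
and showed that there are at most three isomers. Later work treats closed
edges \cite{knot}, symmetries \cite{Z}, helicoidal edges \cite{HHM} and
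$m$-type edges \cite{I}. In all of these constructions the singular set
image is a regular curve and the limiting normal curvature has no zeros.
The surface is also real analytic, unless a symmetry supplies the dual.
This paper examines what happens when each hypothesis is dropped.

Let $r=\infty$ or $r=\omega$. Throughout, $f:(\R^2,o)\to(\R^3,\mathbf 0)$
is a germ of a $C^r$ wave front with a non-degenerate singular point at
$o$. We write $ds^2_f$ for its first fundamental form, $\Sigma$ for its
singular curve and $C:=f(\Sigma)$ for its \emph{edge}. Properties of $C$,
such as planarity, refer to its germ. If $f$ is a cuspidal edge, we assume
as in \cite{D} that the curvature $\kappa$ of $C$ is positive, and denote
the torsion by $\tau$. The singular curvature and the limiting normal
curvature are
\[
 \kappa_s=\kappa\cos\theta,\qquad \kappa_\nu=\kappa\sin\theta,
\]
where $\theta$ is the cuspidal angle. The cuspidal curvature \cite{MSUY}
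is denoted by $\kappa_c$.

\begin{defi}
A $C^r$-map germ $g\ne f$ is a \emph{dual} of $f$ if $ds^2_g=ds^2_f$ and
$g=f$ on $\Sigma$. A $C^r$ front germ $g:(\R^2,o)\to(\R^3,\mathbf 0)$ with
edge $C$ is an \emph{isomer} of $f$ if $ds_g^2=\phi^*ds^2_f$ for a
diffeomorphism germ $\phi$, but $g$ is not right equivalent to $f$. We say
that $g$ is \emph{congruent} to $f$ if $g=T\circ f\circ\phi$ for some
$T\in\mathrm O(3)$ and some $\phi$.
\end{defi}

Every faithful isomer in the sense of \cite{D} becomes a dual after a
change of parameters. If $C$ lies in a plane, the mirror image of $f$ in
that plane is a dual. So the question is what happens for non-planar $C$.

\begin{main}\label{I}
Let $f$ be a real analytic cuspidal edge, and let
$n\in\{0,1,\dots,\infty\}$ be the vanishing order of $\kappa_\nu$ at $o$.
Then $f$ has at most one dual, which is a cuspidal edge with cuspidal angle
$-\theta$, and at most three isomers up to right equivalence. If $C$ is
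not planar, the following hold.
\begin{enumerate}
\item If $n=0$ or $n=\infty$, the dual exists.
\item If $2\le n<\infty$, there is no dual.
\item If $n=1$, there is no dual unless, at $o$, we have $\tau=\tau'=0$
and $(\kappa_\nu')^2/(\kappa_s^3\kappa_c^2)$ is an algebraic number. Here
the prime is the derivative by arc-length.
\end{enumerate}
\end{main}

The case $n=0$ is the result of \cite{NUY,D}. By uniqueness, local duals
patch together. Hence \emph{a real analytic cuspidal edge along a compact
arc with non-vanishing torsion has a dual if and only if $\kappa_\nu$
vanishes nowhere or everywhere.} The exception in (3) does occur
(Example \ref{ex:exc}). We do not claim that the conditions in (3) are
sufficient.

Three further problems were left open in \cite{D,HNUY}.
\begin{itemize}
\item Does the duality extend to swallowtails
(problem (4) in the introduction of \cite{D})?
\item Are there two non-congruent swallowtails with the same first
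fundamental form and the same edge (\cite[Section 5]{HNUY})?
\item Can the dual be constructed in the $C^\infty$-category
(problem (3) in \cite{D})?
\end{itemize}
The answers are stated in Section 1. Section 2 sets up the equations used
throughout, and Sections 3--6 prove Theorems \ref{I}--\ref{IV} in turn.
Section 7 contains examples. The appendix proves a uniqueness lemma for
singular first order systems.

\section{Results}

Beyond cuspidal edges, the only dual is the mirror image.

\begin{main}\label{II}
Let $f$ be a real analytic front at a non-degenerate singular point which
is not a cuspidal edge, and suppose that $C$ is not a single point. $($For
instance, $f$ may be any real analytic swallowtail.$)$ Then $f$ has a dual
if and only if $C$ is planar. In that case $f$ is a swallowtail and its
mirror image is the only dual.

For a $C^\infty$-swallowtail with $\kappa_\nu(o)\ne0$, the same holds for
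duals with cuspidal angle $-\theta$.
\end{main}

An isomer may also traverse $C$ in the opposite direction, and such
isomers need not be congruent to $f$.

\begin{main}\label{III}
A real analytic swallowtail and its isomers form at most two congruence
classes, and this bound is attained. Moreover, parametrize $C$ by $t$ so
that $t^2/2$ is the arc-length from $\mathbf 0$, and let $\mu(t)$ be the
analytic extension of $|t|\kappa(t)$. If $C$ is not planar and
$\mu'(0)\neq0$, then $f$ has no isomers.
\end{main}

The last two conditions hold for a generic space cusp $C$. The next result
shows that real analyticity cannot be removed from \cite[Theorem I]{D}
along any non-planar edge, although the bound on the number of isomers
survives.

\begin{main}\label{IV}
Let $f_0$ be a $C^\infty$-cuspidal edge with $\kappa_\nu(o)\ne0$.
\begin{enumerate}
\item $f_0$ has at most one dual, and at most three isomers up to right
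equivalence.
\item There is a $C^\infty$-cuspidal edge $f$, arbitrarily
$C^\infty$-close to $f_0$ and agreeing with it to infinite order along
$\Sigma$, each of whose isomers is right equivalent to $T\circ f$ for some
$T\in\mathrm O(3)$ with $T(C)=C$. If $C$ is not planar, this $f$ has no
dual.
\end{enumerate}
\end{main}

\section{The Gauss--Codazzi equations}

We use orthogonal coordinates as in \cite{HNUY}. Take coordinates $(x,y)$
such that $f_y=\mathbf 0$ on $\Sigma$. Put $v:=y$, and let $u$ be a first
integral, with $du\ne0$, of
$\partial_y-(f_x\cdot f_y/|f_x|^2)\partial_x$. Then
\[
 ds^2_f=A^2du^2+\lambda^2dv^2,\qquad A>0,\quad \Sigma=\{\lambda=0\},
 \quad d\lambda\neq0 .
\]
By the criteria in \cite{KRSUY}, the front $f$ is a cuspidal edge if and
only if the null vector $\partial_v$ is transversal to $\Sigma$. In that
case we may start with $\Sigma=\{y=0\}$, and we normalize
\begin{equation}\label{eq:ce}
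 \Sigma=\{v=0\},\qquad A(u,0)=1,\qquad \lambda_v(o)=1.
\end{equation}
Otherwise, changing the signs of $u$ and $\lambda$ if necessary, we have
\begin{equation}\label{eq:sw}
 \Sigma=\{u=\chi(v)\},\qquad \chi(0)=\chi'(0)=0,\quad\chi''(0)\ge0,
 \quad\lambda_u(o)>0,
\end{equation}
and $f$ is a swallowtail if and only if $\chi''(0)>0$.

The vectors $e_1:=f_u/A$, $e_2:=f_v/\lambda$ and $\nu:=e_1\times e_2$ form
an orthonormal $C^r$-frame. Put $D:=A^{-1}\partial_u$. Since
$f_{uv}=f_{vu}$, there are $C^r$-functions $a,b,c,k,l$ with
\begin{equation}\label{eq:frame}
\begin{aligned}
 De_1&=ke_2+a\nu, & \partial_ve_1&=le_2+\lambda b\nu,\\
 De_2&=-ke_1+b\nu, &\qquad \partial_ve_2&=-le_1+c\nu,
\end{aligned}
\end{equation}
where $A_v=-kA\lambda$ and $l=D\lambda$. Thus $k$ and $l$ depend only on
the metric. The front condition is $c(o)\ne0$. The integrability
conditions of \eqref{eq:frame} are
\begin{align}
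 a_v&=\lambda Db+2lb+k(\lambda a-c),\label{eq:C1}\\
 b_v&=Dc+2k\lambda b-la,\label{eq:C2}\\
 ac-\lambda b^2&=\hat K:=((Ak)_v-l_u)/A.\label{eq:G}
\end{align}
Off $\Sigma$, the Gaussian curvature is $K=\hat K/\lambda$. Conversely,
given a solution $(a,b,c)$, we can integrate \eqref{eq:frame} and then the
closed form $Ae_1du+\lambda e_2dv$. This gives a map with the prescribed
metric, determined by its value and its frame at one point.

Any map $g$ with $ds^2_g=ds^2_f$ has such a frame, and we mark its data
with a tilde. Replacing $g$ by $-g$ changes the signs of
$\tilde a,\tilde b,\tilde c$. As in Herglotz's proof of the rigidity of
ovaloids, we subtract the two systems. Set
$(\alpha,\beta,\gamma):=(\tilde a-a,\tilde b-b,\tilde c-c)$, and let
$\bar a:=(a+\tilde a)/2$, and similarly $\bar b,\bar c$. Then
\begin{align}
 \alpha_v&=\lambda D\beta+2l\beta+k(\lambda\alpha-\gamma),\label{eq:D1}\\
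 \beta_v&=D\gamma+2k\lambda\beta-l\alpha,\label{eq:D2}\\
 \bar c\alpha+\bar a\gamma&=2\lambda\bar b\beta.\label{eq:D3}
\end{align}
Where $\bar a\ne0$, the last equation reads
\begin{equation}\label{eq:PQ}
 \gamma=P\alpha+Q\lambda\beta,\qquad P:=-\bar c/\bar a,\quad
 Q:=2\bar b/\bar a .
\end{equation}

Next, parametrize $\Sigma$ by $u$ in the case \eqref{eq:ce} and by $v$ in
the case \eqref{eq:sw}. Along $\Sigma$ we have
$e_1'=\kappa_1e_2+\kappa_2\nu$ and $e_2'\cdot\nu=\kappa_3$, where
\[
 \kappa_1=Aku'+lv',\qquad \kappa_2=Aau',\qquad \kappa_3=Abu'+cv'.
\]
In both cases $e_1'\ne\mathbf 0$. Writing
$(\kappa_1,\kappa_2)=|e_1'|(\cos\theta,\sin\theta)$, we get
\begin{equation}\label{eq:tau}
 \hat\tau:=\frac{\det(e_1,e_1',e_1'')}{|e_1'|^2}=\kappa_3+\theta'.
\end{equation}
In the case \eqref{eq:ce} we have $k=\kappa_s$, $a=\kappa_\nu$ and
$\hat\tau=\tau$ on $\Sigma$, and $\kappa_c(o)=2c(o)$. In all cases
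considered below, $u'$ has only isolated zeros. Since
$(f|_\Sigma)'=Au'e_1$, the edge is planar if and only if
$\hat\tau\equiv0$.

\begin{lemma}\label{lem:edge}
Suppose $ds_g^2=ds^2_f$ and $g=f$ on $\Sigma$. Then $g$ has the same
$\hat\tau$ as $f$, and $\tilde a^2=a^2$, $\tilde a\tilde c=ac$ on
$\Sigma$. If $\tilde a=\epsilon a$ on $\Sigma$ with $\epsilon=\pm1$, then
$\tilde\theta=\epsilon\theta$ modulo $2\pi$ and
$\tilde\kappa_3=\hat\tau-\epsilon\theta'$. If $\epsilon=1$, the two frames
agree on $\Sigma$.
\end{lemma}

\begin{proof}
We have $\tilde e_1=e_1$ on $\Sigma$, and $\kappa_1$ is intrinsic. Hence
$\tilde\kappa_2^2=\kappa_2^2$. The rest follows from \eqref{eq:G},
\eqref{eq:tau} and the fact that $e_1,e_1',\theta$ determine the frame.
\end{proof}

\begin{proposition}\label{prop:U}
Let $f$ be a $C^\infty$-cuspidal edge with $a(o)\neq0$. If a
$C^\infty$-map $g$ satisfies $ds^2_g=ds^2_f$, and $g=f$, $\tilde a=a$ on
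$\Sigma$, then $g=f$ near $o$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:edge}, $\alpha=\beta=\gamma=0$ on $\Sigma$, and
$P(o)\neq0$. Substituting \eqref{eq:PQ} into \eqref{eq:D1} and
\eqref{eq:D2}, we get
\[
 \alpha_v=\lambda D\beta+L_1,\qquad
 \beta_v=PD\alpha+Q\lambda D\beta+L_2,
\]
where $L_1,L_2$ are linear in $\alpha,\beta$ with smooth coefficients. By
induction, $\alpha$ and $\beta$ vanish to infinite order on $\Sigma$.
Write $\lambda=v\lambda_0$. On each side of $\Sigma$, put $v=\pm s^2$
$(s>0)$, $t:=2s^3/3$ and $U:=(\alpha,s\beta)^T$. Then
\[
 U_t=\frac1A\begin{pmatrix}0&\lambda_0\\ \pm P&sQ\lambda_0\end{pmatrix}U_u
 +O(|U|/t).
\]
The matrix has distinct eigenvalues at $s=0$, so $U=0$ by
Lemma \ref{lem:A}. Hence $f$ and $g$ have the same $(a,b,c)$ and the same
frame at $o$.
\end{proof}

We also need the following consequence of \cite[Theorem 1.1]{GS}.

\begin{fact}\label{fact:GS}
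Suppose that two $C^\infty$-immersions of a connected surface into $\R^3$
induce the same metric of positive curvature. If they agree on a non-empty
open set, they agree everywhere.
\end{fact}

\section{Real analytic cuspidal edges}

In this section $f$ is a real analytic cuspidal edge normalized by
\eqref{eq:ce}. If $\kappa_\nu\equiv0$, the Cauchy problem solved in
\cite{NUY,D} is characteristic. We replace it by a system of Fuchsian type
(cf.\ \cite{BG}).

\begin{proposition}\label{prop:asy}
If $\kappa_\nu\equiv0$, then $f$ has exactly one real analytic dual. It
satisfies $(\tilde a,\tilde b,\tilde c)=(0,b,-c)$ on $\Sigma$.
\end{proposition}

\begin{proof}
Here $k(o)\neq0$, and $K$, $l/\lambda$ and $w:=a/\lambda$ are analytic.
Put $\Delta:=K+b^2$. Then \eqref{eq:G} says $wc=\Delta$, and \eqref{eq:C1}
gives $\lambda_vw=-kc$ on $\Sigma$. So $w(o)\neq0$, and
\[
 Y:=w^2+k\Delta/\lambda_v
\]
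vanishes on $\Sigma$. By Lemma \ref{lem:edge}, any dual has $\tilde a=0$
and $\tilde b=b=\tau$ on $\Sigma$. The same computation then gives
$\tilde Y=0$ and $\tilde w=\pm w$ there.

Now regard $(b,Y)$ as unknown functions. Fix a sign, and put
\[
 w=\pm\sqrt{Y-k\Delta/\lambda_v},\qquad a=\lambda w,\qquad c=\Delta/w .
\]
The radicand is positive at $o$ for the initial values $b=\tau$, $Y=0$,
and \eqref{eq:G} holds identically. Multiplied by $2w$, equation
\eqref{eq:C1} becomes
\[
 \lambda Y_v+2\lambda_vY=\lambda\Bigl\{(k\Delta/\lambda_v)_v
 +2w\bigl(Db+2(l/\lambda)b+k\lambda w\bigr)\Bigr\}.
\]
We eliminate $b_v$ on the right by \eqref{eq:C2}, multiply by $v/\lambda$,
and use $v\lambda_v/\lambda=1+O(v)$. The problem takes the form
\begin{equation}\label{eq:Fuchs}
 b_v=G_1,\qquad vY_v+2Y=vG_2,\qquad b(u,0)=\tau(u),\quad Y(u,0)=0,
\end{equation}
where $G_1,G_2$ are analytic functions of $(u,v,b,Y,b_u,Y_u)$. Writing
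$[\,\cdot\,]_j$ for the coefficient of $v^j$, we get
\[
 j[b]_j=[G_1]_{j-1},\qquad (j+2)[Y]_j=[G_2]_{j-1}\qquad(j\ge1).
\]
So there is a unique formal solution. This is the recursion for the
Cauchy problem $b_v=G_1$, $Y_v=G_2$, except that one divisor $j$ is
replaced by the larger number $j+2$. The Cauchy--Kowalevski majorant for
that problem therefore dominates our series, which converges.

Thus each sign gives exactly one solution. Integrate \eqref{eq:frame} with
the initial frame of $f$. Since $k,a,b$ are unchanged on $\Sigma$, both
resulting maps agree with $f$ on $\Sigma$. One is $f$, and the other has
$\tilde c=-c$ on $\Sigma$.
\end{proof}

\begin{remark}
This dual is an isomer whenever $K_v\not\equiv0$ on $\Sigma$. Indeed, if
it equals $f\circ\phi$, then $\phi$ fixes $\Sigma$ pointwise, and
$\tilde c=-c$ forces $d\phi(\partial_v)=-\partial_v$ there. Then
$K\circ\phi=K$ gives $K_v=0$ on $\Sigma$.
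\end{remark}

\begin{lemma}\label{lem:sign}
For every $n$, $f$ has at most one real analytic dual, and it satisfies
$(\tilde a,\tilde c)=(-a,-c)$ on $\Sigma$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:asy} we may assume $n<\infty$.
Lemma \ref{lem:edge} and analyticity give
$(\tilde a,\tilde c)=\epsilon(a,c)$ on $\Sigma$ with $\epsilon=\pm1$.
Applying Proposition \ref{prop:U} at a nearby point where $a\ne0$, we see
that $\epsilon$ determines the map. The sign $\epsilon=1$ gives $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
Lemma \ref{lem:sign} gives the first assertion. An isomer $g$ can be
reparametrized so that $ds^2_g=ds^2_f$, and then $g(u,0)=f(\pm u,0)$. Each
sign allows at most two maps, so there are at most three isomers.
Assertion (1) follows from \cite[Theorem I]{D} and
Proposition \ref{prop:asy}.

Suppose that $1\le n<\infty$, that $\tau\not\equiv0$, and that $g$ is a
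dual. We apply \eqref{eq:D1}--\eqref{eq:D3} to the pair $f,-g$. By Lemmas
\ref{lem:edge} and \ref{lem:sign},
\[
 \alpha=\gamma=0,\qquad\beta=-2\tau,\qquad\bar b=-\theta'
 \qquad\text{on }\Sigma.
\]
Write $a(u,0)=a_nu^n+\cdots$, $k_0:=k(o)$ and $c_0:=c(o)$. These three
constants are non-zero. Give $u$ weight $1$ and $v$ weight $n$, and let
$\ord$ denote the lowest weight in a power series. By \eqref{eq:C1} and
$\tan\theta=a/k$, the leading parts of $\lambda$, $\bar a$ and $\bar b$
are, respectively,
\[
 v,\qquad a_*:=a_nu^n-k_0c_0v,\qquad -na_nu^{n-1}/k_0.
\]
Also $\ord l\ge n$. Put $m:=\ord\beta\le\ord\tau$. By \eqref{eq:D3},
\[
 \ord\alpha\ge\min(\ord\gamma+n,\ m+2n-1).
\]

Suppose $q:=\ord\gamma<m+n-1$. The parts $\alpha_*,\gamma_*$ of weights
$q+n,q$ then satisfy $\partial_v\alpha_*=-k_0\gamma_*$ and
$c_0\alpha_*+a_*\gamma_*=0$. Hence $\partial_v(a_*\alpha_*)=0$. Since
$\alpha_*(u,0)=0$, we get $\alpha_*=\gamma_*=0$, a contradiction.

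So $\ord\gamma\ge m+n-1$ and $\ord\alpha\ge m+2n-1$. Let
$\alpha_*,\beta_*,\gamma_*$ now be the parts of weights $m+2n-1$, $m$,
$m+n-1$. Then $\beta_*\ne0$, $\alpha_*(u,0)=\gamma_*(u,0)=0$, and
\begin{equation}\label{eq:lead}
\begin{gathered}
 \partial_v\alpha_*=v\,\partial_u\beta_*-k_0\gamma_*,\qquad
 c_0\alpha_*+a_*\gamma_*=-\frac{2na_n}{k_0}u^{n-1}v\beta_*,\\
 \partial_v\beta_*=0\quad(n\ge2),\qquad
 \partial_v\beta_*=\partial_u\gamma_*\quad(n=1).
\end{gathered}
\end{equation}
If $\partial_v\beta_*=0$, then $\beta_*=\beta_0u^m$ with a constant
$\beta_0$, and the first two equations give
\begin{equation}\label{eq:int}
 \partial_v(a_*\alpha_*)=\beta_0u^{m-1}v\,(ma_*+2na_nu^n).
\end{equation}
Put $u=1$ and integrate from $v=0$ to the zero of $a_*$. The left side
gives $0$. On the right, $v(ma_*+2na_n)$ has no zeros in the open
interval. Hence $\beta_0=0$, a contradiction. This proves (2).

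Let $n=1$. If $m\le1$, then $\gamma_*$ is a constant multiple of $v$, so
$\partial_v\beta_*=0$, which we have just excluded. Hence $\ord\tau\ge2$.
Finally put $x:=a_1u$, $y:=k_0c_0v$, $\hat\alpha:=c_0\alpha_*$,
$\hat\beta:=a_1\beta_*/(k_0^2c_0)$ and $J:=a_1^2/(k_0^3c_0^2)$. Then
\eqref{eq:lead} becomes
\[
 \hat\alpha_y=y\hat\beta_x-\gamma_*,\quad
 \hat\alpha+(x-y)\gamma_*=-2y\hat\beta,\quad
 \hat\beta_y=J\partial_x\gamma_*,\quad \hat\alpha(x,0)=0 .
\]
This is a finite linear system for the coefficients of three homogeneous
polynomials, with entries in $\boldsymbol Z[J]$. If $J$ is replaced by
$0$, the argument for \eqref{eq:int} shows that it has only the trivial
solution. So some maximal minor is a non-zero integer polynomial, and it
vanishes at the actual value of $J$. This proves (3).
\end{proof}

\section{Duals of swallowtails}

The \emph{tail} of a swallowtail normalized by \eqref{eq:sw} is the region
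$u\ge\chi(v)$. We show that a negatively curved tail is determined by the
metric and $\kappa_\nu$ alone. Nothing is assumed about the torsion.

\begin{proposition}\label{prop:tail}
Let $f$ be a $C^\infty$-swallowtail with $a(o)c(o)<0$. If $ds^2_g=ds^2_f$
and $\tilde a=a$ on $\Sigma$, then
$(\tilde a,\tilde b,\tilde c)=(a,b,c)$ on the tail near $o$.
\end{proposition}

\begin{proof}
By \eqref{eq:G}, $\tilde c=c$ on $\Sigma$. So near $o$ we have $P>0$ and
$l>0$, and $\lambda\ge0$ on the tail. Equations \eqref{eq:D1},
\eqref{eq:D2} and \eqref{eq:PQ} give
\[
 \alpha_v=\lambda D\beta+2l\beta+O(|\alpha|+\lambda|\beta|),\qquad
 \beta_v-Q\alpha_v=PD\alpha+O(|\alpha|+|\beta|).
\]
Set $\mathcal E:=(P\alpha^2+\lambda\beta^2)/(2A)$ and
$\Phi:=\alpha\beta-Q\alpha^2/2$. Up to terms of size
$O(\alpha^2+|\alpha\beta|+\lambda\beta^2)$, we have
\[
 \mathcal E_u=P\alpha D\alpha+\lambda\beta D\beta+\tfrac12l\beta^2,\qquad
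 \Phi_v=P\alpha D\alpha+\lambda\beta D\beta+2l\beta^2 .
\]
The difference contains the negative term $-\frac32l\beta^2$, which
absorbs $O(|\alpha\beta|)$ at the cost of $O(\alpha^2)$. Hence
$\mathcal E_u-\Phi_v\le M\mathcal E$ on the tail, for a constant $M$.

For small $u>0$, let $E(u)$ be the integral of $\mathcal E$ over the
interval $\{v\,;\,\chi(v)\le u\}$. At its end points $\lambda=\alpha=0$,
so $\mathcal E=\Phi=0$ there. Therefore $E'\le ME$. Since $E\ge0$ and
$E(u)\to0$ as $u\to0$, we get $E=0$. So $\alpha,\beta,\gamma$ vanish in
the interior of the tail, and by continuity on $\Sigma$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{II}]
Let $g$ be a dual. In the analytic case, $\chi\not\equiv0$ because $C$ is
not a point. So the points of $\Sigma\setminus\{o\}$ near $o$ are cuspidal
edges, with $\kappa>0$ since $e_1'\ne\mathbf 0$. By analyticity $g\ne f$
near each of them. Lemma \ref{lem:sign} shows that $g$ is unique and that
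\begin{equation}\label{eq:flip}
 (\tilde a,\tilde c)=(-a,-c)\qquad\text{on }\Sigma.
\end{equation}
This relation does not depend on the orthogonal coordinates: a change of
them multiplies $a$ and $c$ on $\Sigma$ by non-zero factors common to $f$
and $g$. In the $C^\infty$-case, \eqref{eq:flip} follows from the
hypothesis and Lemma \ref{lem:edge}.

By \eqref{eq:tau}, at $o$ we have
\[
 \hat\tau=c+Aa\chi''(0)/l .
\]
This number is the same for $f$ and $g$, yet it changes sign by
\eqref{eq:flip}. So it vanishes. Since $c(o)\ne0$, it follows that
$\chi''(0)>0$ and $a(o)c(o)<0$. Thus $f$ is a swallowtail, and
Proposition \ref{prop:tail} applies to $f$ and $-g$. These two maps
therefore have the same function $\hat\tau$. But that of $-g$ is
$-\hat\tau$. Hence $\hat\tau\equiv0$, and $C$ is planar.

Conversely, if $C$ is planar, the mirror image $S\circ f$ is a dual with
cuspidal angle $-\theta$. It remains to show $g=S\circ f$ in the
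$C^\infty$-case. The two maps agree on the tail by Lemma \ref{lem:edge}
and Proposition \ref{prop:tail}, and near $\Sigma\setminus\{o\}$ by
Proposition \ref{prop:U}. Outside the tail $K=\hat K/\lambda>0$, so
Fact \ref{fact:GS} completes the proof.
\end{proof}

\section{Isomers of swallowtails}

We use a classical device from the theory of infinitesimal bendings
(cf.\ \cite[Chapter 12]{Sp}): if $dF\cdot dV=0$, then $F+V$ and $F-V$ have
the same first fundamental form. For functions $h,\rho$ of $(x,y)$, set
\[
 L_h:=(h_x,\,h_y,\,xh_x+yh_y-h),\qquad
 [h,\rho]:=h_{xx}\rho_{yy}-2h_{xy}\rho_{xy}+h_{yy}\rho_{xx}.
\]
The map $L_h$ is a front with normal vector $N:=(-x,-y,1)$. Its singular
set is $\{\det\operatorname{Hess}h=0\}$, and
\begin{equation}\label{eq:L}
 h=-N\cdot L_h,\qquad d(L_\rho\times dL_h)=[h,\rho]\,N\,dx\wedge dy .
\end{equation}
From now on we use the coordinates $(x,w)$, where $w:=y-3x^2/2$. In these
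coordinates,
\[
 [h,\rho]=(h_{xx}-3h_w)\rho_{ww}-2h_{xw}\rho_{xw}
 +h_{ww}(\rho_{xx}-3\rho_w).
\]
The functions
\[
 h_0:=\tfrac12w^2+2x^2w+\tfrac{11}6x^4,\qquad
 \rho_0:=\tfrac12w^2+x^2w+\tfrac14x^4
\]
are even in $x$, and satisfy $[h_0,\rho_0]=0$ and
$\det\operatorname{Hess}h_0=\frac12[h_0,h_0]=w$. We break this symmetry
without changing the $2$-jets along $w=0$.

\begin{lemma}\label{lem:X}
There is a real analytic germ $X=\frac{64}{17}x^3w^3+O(w^4)$ such that
\[
 [h_0+X,\ \rho_0+xw^4]=0.
\]
\end{lemma}

\begin{proof}
The equation is
\begin{multline*}
 wX_{ww}+4xX_{xw}+3X_w=(1+12xw^2)X_{xx}-36xw^2X_w\\
 -8w^3X_{xw}-12xw^3X_{ww}+192x^3w^2-32xw^3 .
\end{multline*}
For $X=\sum X_{ij}x^iw^j$, the coefficient of $x^iw^j$ on the left is
$(j+1)(j+4i+3)X_{i,j+1}$. On the right it involves only those $X_{i'j'}$
with $j'\le j$. So there is a unique formal solution with $X(x,0)=0$, and
it begins as stated. By the Cauchy--Kowalevski theorem, the problem
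\begin{multline*}
 \tfrac14M_{tt}=(1+12xt^4)M_{xx}+18xt^3M_t+4t^5M_{xt}+3xt^4M_{tt}\\
 +192x^3t^4+32xt^6,\qquad M(x,0)=M_t(x,0)=0
\end{multline*}
has an analytic solution $M=\sum M_{ij}x^it^{2j}$. Compare the two
recursions, with $w=t^2$. Since
\[
 \tfrac14(2j+2)(2j+1)\le(j+1)(j+4i+3),\qquad
 j(j-1)\le\tfrac14(2j)(2j-1),
\]
induction on $j$ gives $|X_{ij}|\le M_{ij}$. So $X$ converges.
\end{proof}

Put $h:=h_0+X$, $F:=L_h$ and $R:=L_{\rho_0+xw^4}$. By \eqref{eq:L} there
is a real analytic $V$ with $dV=R\times dF$ and $V(o)=\mathbf 0$. Set
$f_\pm:=F\pm V$ and $S:=\operatorname{diag}(-1,1,1)$.

\begin{proposition}\label{prop:pair}
The maps $f_+$ and $S\circ f_-$ are non-congruent swallowtails with the
same first fundamental form and the same edge.
\end{proposition}

\begin{proof}
The metrics agree because $dF\cdot dV=0$. We have $df_\pm=B_\pm dF$ with
the invertible matrices $B_\pm:\xi\mapsto\xi\pm R\times\xi$. So $f_\pm$
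has the same singular set and null directions as $F$, and has the normal
vector $(B_\pm^T)^{-1}N$. The function $\det\operatorname{Hess}h$ is $w$
times a unit. Hence $\Sigma=\{w=0\}$ is non-degenerate, and its null
vector field is $\partial_x-4x\partial_w$. Since $R=R_x=\mathbf 0$ at $o$,
the $x$-derivative of the normal vector at $o$ is $(-1,0,0)$. Thus $f_\pm$
are fronts, and they are swallowtails by \cite{KRSUY}.

On $\Sigma$ we have $F=(\frac43x^3,2x^2,\frac52x^4)$ and
$R=(-2x^3,x^2,-\frac34x^4)$. Therefore
\begin{equation}\label{eq:edges}
 f_\pm(x,0)=\Bigl(\tfrac43x^3\pm\tfrac{13}6x^6,\
 2x^2\pm\tfrac{17}7x^7,\ \tfrac52x^4\mp\tfrac{12}5x^5\Bigr).
\end{equation}
So $Sf_-(x,0)=f_+(-x,0)$, and the two edges coincide. They are not planar.

Suppose $f_-=T\circ f_+\circ\phi$ with $T\in\mathrm O(3)$. Then $\phi$
preserves the metric, hence the arc-length from $o$ along $\Sigma$, which
is even in $x$. So $\phi(x,0)=(\pm x,0)$. The plus sign is impossible,
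because the second component of $f_-(x,0)$ is not a linear combination of
the components of $f_+(x,0)$. With the minus sign, \eqref{eq:edges} forces
$T=S$.

The map $f_+\circ\phi^2$ has the same metric and the same values on
$\Sigma$ as $f_+$. By Theorem \ref{II} it equals $f_+$. A front germ
together with its unit normal is an embedding, so $\phi^2$ is the
identity. Consequently $f_+=S\circ f_-\circ\phi$ as well, and adding the
two relations gives $F=S\circ F\circ\phi$. Comparing normal vectors, we
get $\phi(x,w)=(-x,w)$. Then \eqref{eq:L} shows that $h$ is even in $x$,
contrary to Lemma \ref{lem:X}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
Reparametrize an isomer $g$ so that $ds^2_g=ds^2_f$. The parameter $t$ on
$\Sigma$ is intrinsic, so either $g(t)=f(t)$ or $g(t)=f(-t)$ on $\Sigma$.
Two maps satisfying the same alternative are equal or dual to each other,
and so are congruent by Theorem \ref{II}. This gives the bound, and
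Proposition \ref{prop:pair} shows that it is attained.

If $C$ is not planar, Theorem \ref{II} excludes the first alternative.
With respect to $t$ we have $\mu^2=|e_1'|^2=\kappa_1^2+\kappa_2^2$, where
$\kappa_1(0)\ne0$ and $\kappa_2=O(t)$. So $\mu'(0)$ is determined by the
metric. The second alternative gives $\tilde\mu(t)=\mu(-t)$, and hence
$\mu'(0)=0$.
\end{proof}

\section{Smooth cuspidal edges}

We destroy isomers by perturbing $f_0$ on discs that accumulate at $o$.
Such sequences of discs are familiar from Pogorelov's counterexample to
local isometric embedding (see \cite{NY}). The obstruction on each disc is
the following.

\begin{lemma}\label{lem:bump}
Let $f,g$ be $C^\infty$-immersions of a plane domain which induce the same
metric of positive curvature. Suppose that their second fundamental forms
$I\!I_f,I\!I_g$ are not proportional at a point $p$. Let $B$ be a
sufficiently small closed disc centered at $p$, and let $\psi\ge0$,
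$\psi\not\equiv0$, be a smooth function supported in its interior. Then,
for all sufficiently small $t\ne0$, no $C^\infty$-map defined near $B$ and
equal to $g$ outside $B$ induces the same metric as $f+t\psi\nu_f$.
\end{lemma}

\begin{proof}
Choose the unit normal $\nu_g$ so that $I\!I_g>0$. Take $B$ so small that
its total curvature is less than $2\pi$, and that $\nu_g\cdot E>0$ on $B$
for each $E$ in some basis of unit vectors. Suppose that such maps $g_t$
exist for a sequence $t\to0$.

We first show that $(g_t-g)/t$ converges. For small $t$ the curvature
$K_t$ is positive, so the Gauss map $\nu_t$ of $g_t$ is open and
$I\!I_{g_t}>0$. The set $\nu_t(\partial B)=\nu_g(\partial B)$ misses the
hemisphere $\{\xi\cdot E\le0\}$. So $\nu_t(B)$ either misses or contains
that hemisphere, and the bound on the total curvature excludes the latter.
Hence $z:=g_t\cdot E$ has the positive definite covariant Hessian
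$(\nu_t\cdot E)I\!I_{g_t}$. It solves the Darboux equation
\[
 \det\nabla^2z=K_t(1-|\nabla z|^2)\ \text{ in }B,\qquad
 z=g\cdot E\ \text{ on }\partial B,
\]
in which all operations refer to the metric of $f+t\psi\nu_f$. The
linearization at $t=0$, $z=g\cdot E$ is elliptic and has no zeroth order
term. By Schauder theory \cite[Theorem 6.14]{GT} and the implicit function
theorem, there is a family of solutions $z^t\in C^{2,1/2}(B)$,
differentiable in $t$, with $z^0=g\cdot E$. The difference of two
solutions with positive definite Hessians also satisfies a linear elliptic
equation without zeroth order term. So $g_t\cdot E=z^t$ by the maximum
principle. Thus $(g_t-g)/t$ converges in $C^2(B)$ to a map $V$, with
$V=dV=0$ on $\partial B$ and
\begin{equation}\label{eq:lin}
 \partial_iV\cdot\partial_jg+\partial_jV\cdot\partial_ig
 =-2\psi\,(I\!I_f)_{ij}.
\end{equation}

Use isothermal coordinates for $I\!I_g$ near $p$, chosen independently of
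$B$. Put $\xi_j:=V\cdot\partial_jg$ and $\xi:=\xi_1+\sqrt{-1}\,\xi_2$. We
have
\[
 \partial_iV\cdot\partial_jg=\partial_i\xi_j-\sum_k\Gamma_{ij}^k\xi_k
 -(V\cdot\nu_g)(I\!I_g)_{ij}.
\]
So the trace-free part of the matrix equation \eqref{eq:lin} is
\begin{equation}\label{eq:dbar}
 2\bar\partial\xi=-\psi\sigma+O(|\xi|),\qquad
 \sigma:=(I\!I_f)_{11}-(I\!I_f)_{22}+2\sqrt{-1}\,(I\!I_f)_{12},
\end{equation}
and $\sigma(p)\ne0$ by hypothesis. Here and below, the implied constants
do not depend on $B$ or $\psi$. Let $\delta$ be the diameter of $B$.
Cauchy's formula gives $\|\xi\|_{L^1}=O(\delta)\|\bar\partial\xi\|_{L^1}$,
so $\|\xi\|_{L^1}=O(\delta)\int\psi$ for small $\delta$. Integrating
\eqref{eq:dbar}, we obtain $|\int\psi\sigma|=O(\delta)\int\psi$. This is
false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IV}]
Take coordinates \eqref{eq:ce} for $f_0$. Since $\hat K(o)\neq0$, we may
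assume $K>0$ for $v>0$. Let $f$ agree with $f_0$ to infinite order along
$\Sigma$. Call a germ $g$ a \emph{realization} for $f$ if $ds^2_g=ds_f^2$
and $g(u,0)=f(\pm u,0)$. Its \emph{type} consists of this sign and the
sign of $\det(g_u,g_{vv},g_{uu})(o)=\tilde a(o)$. By \eqref{eq:G},
$\tilde a(o)\tilde c(o)\ne0$. By Lemma \ref{lem:edge} and
Proposition \ref{prop:U}, each of the four types has at most one
realization. Every isomer is right equivalent to a realization, and (1)
follows.

Call a type \emph{trivial} if it is the type of $T\circ f_0$ for some
$T\in\mathrm O(3)$ with $T(C)=C$. Its only realization for $f$ is then
$T\circ f$. It suffices to find an $f$ with no realization of non-trivial
type. Indeed, a dual of such an $f$ is of the form $T\circ f$, where
$T\neq\mathrm{id}$ fixes $C$ pointwise, and then $C$ is planar.

Start with $f=f_0$, and suppose that the current $f$ has a realization $g$
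of non-trivial type. If $I\!I_f$ and $I\!I_g$ were proportional on an open
subset of $\{v>0\}$, they would agree up to sign there. Then $g$ would
differ from $f$ by an isometry of $\R^3$ on an open set, hence on
$\{v\ge0\}$ by Fact \ref{fact:GS}, and its type would be trivial. So they
are non-proportional on a dense subset of $\{v>0\}$.

We can therefore choose disjoint closed discs $B_j\subset\{v>0\}$ to which
Lemma \ref{lem:bump} applies, converging to $o$ and disjoint from all
discs used earlier. Add to $f$ the perturbation of that lemma on each
$B_j$, with $C^j$-norm less than $2^{-j}\epsilon$, where $\epsilon>0$ is
arbitrary. The sum of the perturbations is smooth and flat along $\Sigma$,
and can be made arbitrarily $C^\infty$-small.

Let $f^\sharp$ be the resulting map, or any map obtained from it by
finitely many further steps of this kind. Suppose that $f^\sharp$ has a
realization $g^\sharp$ of the same type as $g$. Let $Z$ be the union of
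the discs used in passing from $f$ to $f^\sharp$. By
Proposition \ref{prop:U}, $g^\sharp=g$ near $(u,0)$ for small $u\ne0$. Any
two points of $\{v>0\}\setminus Z$ near $o$ are joined by a path in that
set which stays near $o$. So Fact \ref{fact:GS} gives $g^\sharp=g$ on
$\{v>0\}\setminus Z$ near $o$. This contradicts Lemma \ref{lem:bump} on
$B_j$ for large $j$.

Thus each step removes one type permanently. After at most three steps we
obtain the required $f$.
\end{proof}

\section{Examples}

\begin{example}\label{ex:exc}
We show that the exception in Theorem \ref{I}\,(3) occurs. Set
\begin{align*}
 F&:=(u,\ u^2+6v^2,\ u^5+60u^3v^2-540uv^4+864v^5),\\
 V&:=(V_1,\ V_2,\ uv^2+v^3),\\
 V_1&:=15u^5v^2+15u^4v^3-180u^3v^4+36u^2v^5+540uv^6-324v^7,\\
 V_2&:=-10u^4v^2-10u^3v^3+90u^2v^4-36uv^5-180v^6 .
\end{align*}
Expanding, one finds
$F_u\cdot V_u=F_v\cdot V_v=F_u\cdot V_v+F_v\cdot V_u=0$. So $F+V$ and
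$F-V$ are cuspidal edges dual to each other along the non-planar curve
$(u,u^2,u^5)$. Their limiting normal curvatures are $\mp u/3+O(u^2)$, and
$(\kappa_\nu')^2/(\kappa_s^3\kappa_c^2)=2/3$ at $o$.
\end{example}

\begin{example}
The swallowtail $(u,\ 4v^3+2uv,\ 3v^4+uv^2+su^2)$, where $s\in\R$, has the
edge $(-6v^2,-8v^3,(36s-3)v^4)$. By Theorem \ref{II}, it has a real
analytic dual exactly when $s=1/12$. In particular, the standard
swallowtail $(s=0)$ has none.
\end{example}

\appendix
\section{A uniqueness lemma for singular systems}

The elliptic case below adapts the similarity principle of Carleman, Bers
and Vekua (see \cite{V}).

\begin{lemma}\label{lem:A}
Let $M(u,s)$ be a smooth real $2\times2$ matrix with distinct eigenvalues
at the origin, and put $t=2s^3/3$. Let $U(u,t)$ be an $\R^2$-valued
$C^1$-function, defined for small $|u|$ and small $t>0$. Suppose that,
uniformly in $u$,
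\[
 U_t-MU_u=O(|U|/t),\qquad U=O(t^N)\quad\text{for every }N.
\]
Then $U=0$ near the origin.
\end{lemma}

\begin{proof}
Diagonalize $M$ by a matrix which is smooth in $(u,s)$. Its $t$-derivative
is $O(t^{-2/3})$. So the new components $W=(W_1,W_2)$ satisfy
\[
 (\partial_t-\mu_j\partial_u)W_j=O(|W|/t),
\]
where $\mu_1,\mu_2$ are the eigenvalues.

Suppose that they are real. Take $\Lambda\ge\sup|\mu_j|$ and a small
$\delta>0$, and let $m(t)$ be the maximum of $|W(u,t)|$ over
$|u|\le\delta-\Lambda t$. Integration along characteristics gives
$m(t)\le C_0I(t)$ for a constant $C_0$, where
$I(t):=\int_0^tm(t')\,dt'/t'$. Hence $t^{-C_0}I(t)$ is non-increasing. It
tends to $0$ as $t\to0$, so $W=0$.

Suppose that they are not real. We may assume $W_2=\overline{W_1}$. Extend
$\mu_1$ evenly to $t<0$. It is H\"older continuous, so the
Korn--Lichtenstein theorem gives a $C^1$ complex coordinate $z$ near the
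origin with $(\partial_t-\mu_1\partial_u)z=0$. On the image $\Omega$ of a
small half disc in $\{t>0\}$, we have $\partial_{\bar z}W_1=HW_1$ with a
measurable $H=O(1/t)$. Let $\zeta\mapsto\zeta^*$ be the map corresponding
to $t\mapsto-t$, and set
\[
 \omega(z):=\frac1\pi\int_\Omega H(\zeta)
 \Bigl(\frac1{z-\zeta}-\frac1{z-\zeta^*}\Bigr)\,d\mathrm{area}(\zeta)
 \qquad(z\in\Omega).
\]
The coordinate change is bi-Lipschitz. So $|\zeta-\zeta^*|=O(t(\zeta))$,
and $|z-\zeta^*|$ is bounded below by a positive multiple of
$|z-\zeta|+t(z)$. The integrand is therefore
$O\bigl(|z-\zeta|^{-1}(|z-\zeta|+t(z))^{-1}\bigr)$, which gives
$\omega=O(1+|\log t|)$. Since $\partial_{\bar z}\omega=H$ in $\Omega$, the
function $e^{-\omega}W_1$ is holomorphic there, and it tends to $0$ as
$t\to0$. Its extension by zero to $t\le0$ is holomorphic by Rad\'o's
theorem. Hence it vanishes identically.
\end{proof}

\begin{thebibliography}{99}
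\bibitem{BG} M. S. Baouendi and C. Goulaouic, \emph{Cauchy problems with
characteristic initial hypersurface}, Comm. Pure Appl. Math. 26 (1973),
455--475.
\bibitem{GS} M. Ghomi and J. Spruck, \emph{Rigidity of nonnegatively
curved surfaces relative to a curve}, arXiv:1805.02580.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HHM} Y. Hattori, A. Honda and T. Morimoto, \emph{Bour's theorem
for helicoidal surfaces with singularities}, arXiv:2310.16418.
\bibitem{D} A. Honda, K. Naokawa, K. Saji, M. Umehara and K. Yamada,
\emph{Duality on generalized cuspidal edges preserving singular set images
and first fundamental forms}, J. Singul. 22 (2020), 59--91.
\bibitem{knot} A. Honda, K. Naokawa, K. Saji, M. Umehara and K. Yamada,
\emph{Cuspidal edges with the same first fundamental forms along a knot},
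arXiv:1908.06609.
\bibitem{Z} A. Honda, K. Naokawa, K. Saji, M. Umehara and K. Yamada,
\emph{A generalization of Zakalyukin's lemma, and symmetries of surface
singularities}, arXiv:2104.03505.
\bibitem{HNUY} A. Honda, K. Naokawa, M. Umehara and K. Yamada,
\emph{Isometric deformations of wave fronts at non-degenerate singular
points}, arXiv:1710.02999.
\bibitem{I} K. Iino, \emph{Isometric $m$-type edges and symmetries}
(in Japanese), conference report, Hokkaido University, 2026.
\bibitem{KRSUY} M. Kokubu, W. Rossman, K. Saji, M. Umehara and K. Yamada,
\emph{Singularities of flat fronts in hyperbolic space}, Pacific J. Math.
221 (2005), 303--351.
\bibitem{MSUY} L. F. Martins, K. Saji, M. Umehara and K. Yamada,
\emph{Behavior of Gaussian curvature and mean curvature near
non-degenerate singular points on wave fronts}, in Geometry and Topology
of Manifolds, Springer, 2016, 247--281.
\bibitem{NY} N. Nadirashvili and Y. Yuan, \emph{Improving Pogorelov's
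isometric embedding counterexample}, Calc. Var. 32 (2008), 319--323.
\bibitem{NUY} K. Naokawa, M. Umehara and K. Yamada, \emph{Isometric
deformations of cuspidal edges}, Tohoku Math. J. 68 (2016), 73--90.
\bibitem{Sp} M. Spivak, \emph{A Comprehensive Introduction to Differential
Geometry}, Vol. V, Publish or Perish.
\bibitem{V} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon,
1962.
\end{thebibliography}
\end{document}
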